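\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The heteroclinic connection problem]{The heteroclinic connection problem
without periodicity or confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{heteroclinic connection, variational methods, recurrent media, generic potentials}

\begin{abstract}
We study heteroclinic orbits of $u''=h(x)\nabla W(u)$, where $W$ is a $C^1$ double-well
potential with arbitrarily degenerate minima. Sourdis proved that one exists if $h$ is
positive and periodic and $W$ does not decay too fast at infinity. We weaken the
assumption on $W$, and replace periodicity by an inequality which every recurrent $h$
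satisfies. We then show that generically both assumptions can be dropped. If $h$ is
uniformly continuous, lies between two positive constants and fails to converge at one end
of the line, then an arbitrarily small change of any $W$ near its minima yields infinitely
many heteroclinic orbits. This is false for constant $h$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Fix two distinct points $a_\pm\in\R^n$, $n\ge1$. We look for $u\in C^2(\R,\R^n)$ such that
\begin{equation}\label{P}
u''=h(x)\nabla W(u),\quad x\in\R,\qquad \lim_{x\to\pm\infty}u(x)=a_\pm .
\end{equation}
Throughout, $h$ is continuous and nonnegative, $h_0=\inf h$, and $W$ is a
\emph{double-well potential}, by which we mean only that
\begin{equation}\label{W}
W\in C^1(\R^n),\qquad W(a_\pm)=0,\qquad W>0\ \text{ elsewhere}.
\end{equation}
The energy, the class of competitors and the least energy are
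\[
J(u)=\int_\R\Big\{\frac12|u'|^2+h(x)W(u)\Big\}dx,
\]
\[
X=\big\{u\in W^{1,2}_{loc}(\R,\R^n):\ u(\pm\infty)=a_\pm\big\},\qquad m=\inf_XJ<\infty .
\]
Let $d(p,q)$ be the infimum of $\int\sqrt{2W(\gamma)}\,|\gamma'|$ over Lipschitz arcs
$\gamma$ from $p$ to $q$. The cost of joining the wells by way of infinity is
\[
d_\infty=\liminf_{|z|\to\infty}\big\{d(a_-,z)+d(z,a_+)\big\}\in[d(a_-,a_+),\infty].
\]

\subsection{Motivation}
Solutions of \eqref{P} are stationary interfaces between two phases in a layered medium,
which is described by $h$. A minimizing sequence for $J$ can be lost in two ways. The
interface may slide to $x=\pm\infty$, or the values of $u$ may escape to infinity in
$\R^n$. The customary remedies are periodicity of $h$ and a confining condition on $W$.
Disordered media, however, are not periodic, and usually not almost periodic. Moreover, an
oscillating medium tends to pin interfaces, and one may hope that pinning prevents both
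kinds of loss. Our results confirm this.

\subsection{Known results}
For constant $h$, existence under the condition $\liminf_{|z|\to\infty}W(z)>0$ goes back to
Rabinowitz \cite{R}; other approaches are in \cite{AF,FGN,ZS}. Our starting point is the
theorem of Sourdis \cite[Theorem 1.1]{S}: problem \eqref{P} has a solution if $h$ is
periodic, $h_0>0$, and
\begin{equation}\label{L}
\int_0^\infty\sqrt{\omega(s)}\,ds=\infty,\qquad\text{where }\ \omega(s)=\min_{|z|=s}W(z).
\end{equation}
For constant $h$, this condition was found independently by Monteil and Santambrogio
\cite{MS}. In the later autonomous theory \cite{AMZ,IM}, its place is taken by the
assumption that there is a uniformly bounded minimizing sequence.

The paper \cite{S} also treats coefficients that converge to their supremum, or to
$+\infty$, at both ends. Its Remark 3.4 raises the question of coefficients that approach a
periodic function from below; for scalar equations with nondegenerate wells, see
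\cite{Al}. Periodic elliptic systems and solutions with several transitions are studied in
\cite{BMR}; see also \cite{MR}.

Beyond periodicity, the closest work is that of Bertotti and Montecchiari \cite{BM}. They
obtained infinitely many heteroclinics between possibly degenerate equilibria for a class
of almost periodic Lagrangian systems. Recurrent time dependence was considered in
\cite{MNT,Sp}, for homoclinics to a hyperbolic equilibrium. Slowly oscillating coefficients
were exploited in \cite{ABM,ACM,AM}, and in \cite{ACM} they lead to a result for generic
almost periodic coefficients. We know of no earlier result for a fixed, general
nonconvergent $h$, or of one for periodic $h$ that leaves $W$ unrestricted at infinity when
$n\ge2$.

\subsection{The main results}
We replace periodicity by the following condition: there are numbers $t_k$,
$k\in\mathbb Z$, with $t_k\to\pm\infty$ as $k\to\pm\infty$, such that
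\begin{equation}\label{H}
\liminf_{|k|\to\infty}\int_Ih(x+t_k)\,dx\ \ge\ \int_Ih(x)\,dx
\quad\text{for every bounded interval }I.
\end{equation}
We call $h$ \emph{recurrent} if the $t_k$ can be chosen so that, for every $I$, the
integrals on the left converge to the one on the right.

\begin{thm}\label{thm1}
Let $W$ satisfy \eqref{W}, and let $h\not\equiv0$ satisfy \eqref{H}. Assume one of the
following:
\begin{itemize}
\item[(a)] $h_0>0$ and $m<\sqrt{h_0}\,d_\infty$;
\item[(b)] $W(z)\ge\omega_*(|z|)$ for large $|z|$, where $\omega_*$ is positive and
nonincreasing and $\int^\infty\sqrt{\omega_*}=\infty$.
\end{itemize}
Then \eqref{P} has a solution. If $h$ is recurrent, it has infinitely many.
\end{thm}

Since $d(a_\pm,z)\ge\int_{|a_\pm|}^{|z|}\sqrt{2\omega}$, condition \eqref{L} gives
$d_\infty=\infty$. Hence case (a) contains Theorems 1.1 and 3.1 of \cite{S}. It also answers
the question mentioned above, because \eqref{H} holds if $h\le p$ and $p-h\to0$ at
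$\pm\infty$ for some recurrent $p$. Remark \ref{remA} gives an explicit sufficient
condition for (a) which allows $W$ to decay arbitrarily fast.

In case (b), $h$ may be unbounded and may vanish on arbitrarily long intervals. Almost
periodic functions are recurrent. So is almost every sample of any stationary process with
continuous paths, by Poincar\'e's recurrence theorem for the unit shift on $C(\R)$ and its
inverse.

Our second result requires neither recurrence nor a condition at infinity. Put
$\delta_0=|a_+-a_-|/3$. Given a double-well potential $W_0$ and $\rho\in(0,\delta_0]$, let
$\mathcal W(W_0,\rho)$ be the set of double-well potentials that coincide with $W_0$ outside
\[
N=\overline B_\rho(a_-)\cup\overline B_\rho(a_+),
\]
with the distance of $C^1(N)$.

\begin{thm}\label{thm2}
Let $h$ be bounded and uniformly continuous, with $h_0>0$. Suppose that at least one of the
two limits $\lim_{x\to\pm\infty}h(x)$ does not exist. Then, for every double-well potential
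$W_0$ and every $\rho\in(0,\delta_0]$, problem \eqref{P} has infinitely many solutions for
all $W$ in an open and dense subset of $\mathcal W(W_0,\rho)$.
\end{thm}

In particular, for every nonconstant positive periodic $h$, condition \eqref{L} is
generically superfluous. The nonconvergence of $h$ cannot be omitted. For $h\equiv1$ there
is a class $\mathcal W(W_0,\rho)$ no member of which admits a solution (Remark
\ref{remSharp}).

\subsection{Method of proof and outline of the paper}
As in \cite{AF,S}, we minimize under constraints and then show that they are inactive. Here
the constraints act at two instants only, chosen so that touching them costs extra energy.
Such barriers are familiar from Mather's work \cite{Ma} and from the construction of
multitransition solutions \cite{BMR}, where their existence is usually a hypothesis. Our
task is to produce them.

For Theorem \ref{thm1}, we show that barriers exist unless there are infinitely many global
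minimizers. This uses a form of the stickiness property of \cite{S} whose constants do not
depend on $h$. For Theorem \ref{thm2}, we borrow from Ma\~n\'e \cite{Mn} (see also
\cite{BC}) the idea that minimizing measures are unique for generic potentials. The new
observation is that the measure which an orbit leaves near a well determines the
coefficient along that orbit. In the absence of barriers, this forces $h$ to converge.

Both theorems are proved in Section \ref{sec2}. In Section \ref{sec3} we give two classes
of coefficients for which every double-well potential admits a connection.

\section{Proof of the main results}\label{sec2}

\subsection{Two lemmas}
We write $J_I$ for the energy over an interval $I$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{Hol}
|u(x)-u(y)|^2\le 2J(u)\,|x-y| .
\end{equation}
A sequence whose derivatives are bounded in $L^2(\R)$, and which is bounded at one point,
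has a subsequence converging locally uniformly and weakly in $W^{1,2}_{loc}$. Limits of
paths are understood in this sense. By Young's inequality and the continuity of $d$,
\begin{equation}\label{Young}
J(u)\ge\sqrt{h_0}\,\big\{d(a_-,u(x))+d(u(x),a_+)\big\},\qquad u\in X,\ x\in\R .
\end{equation}

\begin{lem}\label{cut}
For each $\delta\in(0,\delta_0]$ there are $\eps(\delta)\in(0,\delta/4)$ and $c(\delta)>0$,
independent of $h$, with the following property. Suppose that $u\in W^{1,2}_{loc}$,
$J(u)<\infty$, and
\[
|u(x_0)-a_+|\le\eps(\delta),\qquad |u(x_1)-a_+|\ge\delta,\qquad x_0<x_1 .
\]
Then there is $v\in W^{1,2}_{loc}$ with $v=u$ on $(-\infty,x_0]$, $|v-a_+|<\delta$ on
$[x_0,x_1]$, $v=a_+$ on $[x_1,\infty)$, and
\[
J(v)\le J(u)-c(\delta)\max\big\{|x_1-x_0|^{-1},\sqrt{h_0}\big\}.
\]
The same holds for $a_-$, with the direction of $x$ reversed. For fixed $\delta$, the same
$\eps(\delta)$ serves for all double-well potentials that are uniformly close enough to $W$.
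\end{lem}

\begin{proof}
Choose first $\sigma\in(0,\delta/4)$ and then $\eps\in(0,\sigma)$ so that, for $a=a_\pm$,
\begin{equation}\label{choice}
\max_{|z-a|\le\sigma}W<\frac12\min_{\delta/2\le|z-a|\le\delta}W,\qquad
\max_{|z-a|\le\eps}W<\min_{\sigma\le|z-a|\le\delta}W .
\end{equation}
These inequalities persist under uniformly small changes of $W$. By symmetry, it suffices
to treat $a=a_+$. Let $w$ be the first minimum in \eqref{choice}.

Let $\beta$ be the first time after $x_0$ at which $|u-a|=\delta$, and let $\alpha$ be the
last time before $\beta$ at which $|u-a|=\delta/2$. Let $y$ minimize $W(u(\cdot))$ over
$[x_0,\alpha]$. Since $W(u(y))\le W(u(x_0))$, \eqref{choice} gives $|u(y)-a|<\sigma$. Define
$v=u$ up to time $y$, $v=u(y)$ on $[y,\alpha]$, and $v=a$ on $[\beta,\infty)$, and let $v$
be affine on $I=[\alpha,\beta]$.

Outside $I$, the energy density of $v$ is at most that of $u$. On $I$,
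\[
J_I(u)\ge A:=\frac{\delta^2}{8|I|}+w\int_Ih,\qquad
J_I(v)\le\frac{\sigma^2}{2|I|}+\frac w2\int_Ih\le\frac A2 .
\]
Thus $J(u)-J(v)\ge A/2$. Finally, $A/2\ge\delta^2/(16|x_1-x_0|)$, and
$A/2\ge\delta\sqrt{wh_0/8}$ by the arithmetic--geometric mean inequality.
\end{proof}

For a radius $0<r\le\eps(\delta_0)$ and $s<t$, let
\[
X(s,t)=\big\{u\in X:\ |u(s)-a_-|\le r,\ \ |u(t)-a_+|\le r\big\}.
\]
The hypotheses of each theorem in this paper imply that
\begin{equation}\label{div}
\int_{-\infty}^0h=\int_0^\infty h=\infty .
\end{equation}

\begin{lem}\label{min}
Assume \eqref{div}. Then $J$ attains its infimum over $X(s,t)$. Every minimizer satisfies
\begin{equation}\label{tails}
|u-a_-|<\delta_0\ \text{ on }(-\infty,s],\qquad |u-a_+|<\delta_0\ \text{ on }[t,\infty),
\end{equation}
and it solves \eqref{P} if both constraints hold with strict inequality.
\end{lem}

\begin{proof}
By Lemma \ref{cut}, with $x_0=s$ and $x_0=t$, there is a minimizing sequence that satisfies
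\eqref{tails}. A subsequence converges to some $u$ with $J(u)\le\inf_{X(s,t)}J$. This $u$
satisfies the two constraints and the nonstrict form of \eqref{tails}. By \eqref{div},
$\liminf_{x\to\pm\infty}W(u(x))=0$, so $a_\pm$ is a cluster value of $u$ at $\pm\infty$.

Suppose that $u$ failed to converge at one or both ends. Applying Lemma \ref{cut} at each
such end, with $\delta$ small and $x_0$ beyond $[s,t]$, we would get an element of $X(s,t)$
with energy below the infimum. Hence $u\in X(s,t)$, and $u$ is a minimizer. Lemma \ref{cut}
also gives \eqref{tails} for every minimizer. If the constraints are strict, all small
compactly supported variations are admissible, and the equation follows.
\end{proof}

The cost of touching a constraint is measured by
\[
P_\pm(t)=\inf\big\{J(u):\ u\in X,\ |u(t)-a_\pm|=r\big\}\ge m .
\]
By Lemma \ref{min}, the minimizers over $X(s,t)$ solve \eqref{P} as soon as
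\begin{equation}\label{crit}
J(v)<\min\{P_-(s),P_+(t)\}\quad\text{for some }v\in X(s,t).
\end{equation}
Each $v\in X$ belongs to $X(s,t)$ when $-s$ and $t$ are large. Therefore \eqref{crit} holds
for some $s<t$ if
\begin{equation}\label{crit2}
\limsup_{s\to-\infty}P_-(s)>m\qquad\text{and}\qquad\limsup_{t\to+\infty}P_+(t)>m .
\end{equation}

\subsection{Recurrent inhomogeneities}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $r=\eps(\delta_0)$. In the first three steps we assume either (a) or
\begin{equation}\label{inf}
\liminf_{|z|\to\infty}W(z)>0 .
\end{equation}

\emph{Step 1.} Let $\tau\in\R$ and $a\in\{a_-,a_+\}$. Suppose that $u_j\in X$,
$J(u_j)\to m$, $|k_j|\to\infty$, and $|u_j(\tau+t_{k_j})-a|=r$. We claim that $J$ has a
minimizer $U$ over $X$ with $|U(\tau)-a|=r$.

Along a subsequence, $U_j=u_j(\cdot+t_{k_j})$ converges to some $U$ with $|U(\tau)-a|=r$.
If a compact interval $I$ is divided into finitely many intervals $I_i$, then \eqref{H}
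gives
\[
\liminf_{j\to\infty}\int_Ih(x+t_{k_j})W(U_j)\,dx\ge\sum_i\Big(\inf_{I_i}W(U)\Big)\int_{I_i}h .
\]
Refining the partition and using the weak lower semicontinuity of the kinetic term, we find
$J_I(U)\le m$. Hence $J(U)\le m$.

Next, for every $\delta\in(0,\delta_0]$ and $x_0\in\R$,
\begin{equation}\label{stick}
|U(x_0)-a_\pm|<\eps(\delta)\ \Longrightarrow\ |U(x_1)-a_\pm|\le\delta
\quad\text{whenever }\pm(x_1-x_0)>0 .
\end{equation}
Otherwise, for all large $j$, Lemma \ref{cut} would lower the energy of $u_j$ within $X$ by
the fixed amount $c(\delta)/|x_1-x_0|$. This is impossible, as $J(u_j)\to m$.

By \eqref{div}, $W(U)$ tends to zero along some sequence $x\to+\infty$. In case (a),
\eqref{Young} shows that the $u_j$ are uniformly bounded for large $j$, so $U$ is bounded.
Thus, under either (a) or \eqref{inf}, one of the wells is a cluster value of $U$ at
$+\infty$. If it were $a_-$, then \eqref{stick} would give $U\equiv a_-$, contrary to
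$|U(\tau)-a|=r$. So it is $a_+$, and \eqref{stick} gives $U(+\infty)=a_+$. In the same way
$U(-\infty)=a_-$, which proves the claim.

\emph{Step 2: existence.} Every minimizer over $X$ solves \eqref{P}. If there are
infinitely many, both assertions of the theorem hold. Suppose that there are finitely many,
possibly none. Choose $\tau$ so large that all of them satisfy $|U(\tau)-a_+|<r$, and hence
also $|U(\tau)-a_-|>r$. By Step 1, there are $\eta>0$ and $k_0$ such that
\begin{equation}\label{gap}
P_\pm(\tau+t_k)\ge m+\eta\qquad\text{for }|k|\ge k_0 .
\end{equation}
So \eqref{crit2} holds, and there is a solution.

\emph{Step 3: multiplicity.} Let $h$ be recurrent, with the corresponding $t_k$, and assume
\eqref{gap}. Take $v\in X$ with $J(v)<m+\eta$. The integrals of $h$ over $[t_k-1,t_k+1]$
are bounded. Hence joining $v$ affinely to $a_+$ on $[t_k,t_k+1]$, and to $a_-$ on
$[t_{-k}-1,t_{-k}]$, costs $o(1)$ as $k\to\infty$. We may therefore assume that $v$ is
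constant near $\pm\infty$. Then $W(v)$ is continuous with compact support, and recurrence
gives $J(v(\cdot-t_l))\to J(v)$ as $l\to\infty$.

Let $s=\tau+t_k$ with $k\ge k_0$. For large $l$, the function $v(\cdot-t_l)$ equals $a_-$
at $s$ and has energy less than $m+\eta$. It belongs to $X(s,t)$ for $t=\tau+t_i$ with $i$
large. By \eqref{crit} and \eqref{tails}, there is a solution that stays in
$B_{\delta_0}(a_-)$ up to time $s$. Since $s$ is arbitrarily large, there are infinitely
many solutions.

\emph{Step 4: case} (b). Choose $R_0>\max|a_\pm|+\delta_0$ such that $W(z)\ge\omega_*(|z|)$
for $|z|\ge R_0$, and set $R_{j+1}=R_j+\sqrt{\omega_*(R_j)}$. As $\omega_*$ is positive and
nonincreasing, we have $R_j\to\infty$ and
$\int_{R_j}^{R_{j+1}}\sqrt{\omega_*}\le\omega_*(R_j)$. So we can fix $K$ with
\[
\sum_{j=1}^K\omega_*(R_j)>C:=\max\Big\{|a_+-a_-|^2,\ \max_{[a_-,a_+]}W\Big\},
\]
where $[a_-,a_+]$ is the segment between the wells. The potential
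$\widetilde W(z)=W(z)+(|z|-R_K)_+^2$ satisfies \eqref{inf}, so Steps 1--3 apply to it. Each
solution $u$ found there minimizes the corresponding energy $\widetilde J$ over some
$X(s,t)$; for a global minimizer, take $-s$ and $t$ large. It suffices to show that
$|u|<R_K$.

Suppose not. By \eqref{tails}, there are nonoverlapping intervals
$I_1,\dots,I_K\subset[s,t]$ such that on $I_j$ the function $|u|$ passes from $R_{j-1}$ to
$R_j$ and stays between these values. Let $v_j\in X(s,t)$ be affine on $I_j$, equal to
$a_-$ to its left, and equal to $a_+$ to its right. Then
\[
\widetilde J_{I_j}(u)\ge\omega_*(R_j)\Big(\frac1{2|I_j|}+\int_{I_j}h\Big)
\ge\frac{\omega_*(R_j)}C\,\widetilde J(v_j)\ge\frac{\omega_*(R_j)}C\,\widetilde J(u).
\]
Since $0<\widetilde J(u)<\infty$, summing over $j$ gives a contradiction.
\end{proof}

\begin{rem}\label{remA}
Let $X_0$ consist of the elements of $X$ that are constant near $\pm\infty$. For a constant
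$b>0$ we have the classical identity
\begin{equation}\label{Jac}
\inf_{v\in X_0}\int_\R\Big\{\frac12|v'|^2+bW(v)\Big\}dx=\sqrt b\;d(a_-,a_+).
\end{equation}
The lower bound is Young's inequality. For the upper bound, run through an arc with speed
$\sqrt{2(bW+\kappa)}$ and let $\kappa\downarrow0$. Now suppose that $h_0>0$ and that
\[
\underline h=\liminf_{L\to\infty}\ \inf_{t\in\R}\frac1L\int_t^{t+L}h
\]
is finite; for periodic $h$ this is the mean value. If $v\in X_0$ is constant on either
side of $[0,\ell]$, averaging $J(v(\cdot-\tau))$ over $\tau\in[t,t+L-\ell]$ gives
\[
m\le\frac12\int_\R|v'|^2+\frac1{L-\ell}\int_t^{t+L}h\ \int_\R W(v).
\]
Hence $m\le\sqrt{\underline h}\,d(a_-,a_+)$, and (a) holds whenever
\[
\sqrt{\underline h}\;d(a_-,a_+)<\sqrt{h_0}\;d_\infty .
\]
For instance, it is enough that $W$ be sufficiently large on one annulus surrounding
$[a_-,a_+]$, however it behaves further out.
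\end{rem}

\begin{rem}
An extension to periodic $h\ge0$ under \eqref{L} is indicated in \cite[Remark 3.2]{S}. When
$h_0=0$ we ask instead for the monotone minorant in (b). The reason is that thin ridges of
$W$ can make the integral in \eqref{L} diverge, and yet be crossed very cheaply while $h$
vanishes.
\end{rem}

\subsection{Generic potentials}

\begin{proof}[Proof of Theorem \ref{thm2}]
Reflecting $x$ and exchanging the wells if necessary, we assume that $h$ has no limit at
$+\infty$. We work with transitions that take place far to the right. Set
\[
X^T=\{u\in X:\ u=a_-\text{ on }(-\infty,T]\},\qquad m^T=\inf_{X^T}J,\qquad
m^\infty=\lim_{T\to\infty}m^T .
\]
The limit exists and is finite, because $m^T$ is nondecreasing and $h$ is bounded. A
sequence $(u_j)$ is called \emph{optimal} if $u_j\in X^{T_j}$ with $T_j\to\infty$, and
$J(u_j)\to m^\infty$.

We say that $W$ \emph{has barriers} if there are $r\in(0,\eps(\delta_0)]$, $\eta>0$ and $T$
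such that, for each $a\in\{a_-,a_+\}$, there are arbitrarily large $t$ for which
\begin{equation}\label{B}
u\in X^T,\quad|u(t)-a|=r\quad\Longrightarrow\quad J(u)\ge m^\infty+\eta .
\end{equation}
Such a $t$ is a \emph{barrier time} for $a$.

\emph{Step 1: barriers give infinitely many solutions.} Let $s>T+2$ be a barrier time for
$a_-$. Choose $v\in X^s$ with $J(v)<m^\infty+\eta/2$, and then a barrier time $t>s$ for
$a_+$ so large that $v\in X(s,t)$. Let $u$ minimize $J$ over $X(s,t)$, so that
$J(u)<m^\infty+\eta/2$.

There is $y\in[T+1,s]$ with $h_0(s-T-1)W(u(y))\le m^\infty+\eta$. In view of \eqref{tails},
$|u(y)-a_-|\to0$ as $s\to\infty$. Let $\tilde u$ equal $a_-$ on $(-\infty,y-1]$, equal $u$
on $[y,\infty)$, and be affine in between. Then $\tilde u\in X^T$, and
$J(\tilde u)<m^\infty+\eta$ if $s$ is large. Since $\tilde u=u$ at $s$ and $t$, \eqref{B}
shows that both constraints on $u$ are strict. So $u$ solves \eqref{P} and stays in
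$B_{\delta_0}(a_-)$ up to the arbitrarily large time $s$.

It remains to show that the potentials with barriers contain an open dense subset of
$\mathcal W=\mathcal W(W_0,\rho)$.

\emph{Step 2: choice of a dense set.} The potentials $W_1\in\mathcal W$ that satisfy
\begin{equation}\label{star}
(z-a_\pm)\cdot\nabla W_1(z)\ge W_1(z)\quad\text{near }a_\pm
\end{equation}
are dense. Indeed, given $V\in\mathcal W$, replace it near each well $a$ by
\[
V(z)+\chi\big((z-a)/\kappa\big)\big(|z-a|^2-V(z)\big),
\]
where $\chi\in C_c^\infty(\R^n,[0,1])$ equals $1$ near the origin. As $V(a)=0$ and
$\nabla V(a)=0$, these potentials tend to $V$ in $C^1$ when $\kappa\to0$.

Fix such a $W_1$. Let $E$ be the separable Banach space of $C^1$ functions on $\R^n$ that
vanish outside $N$. For $\phi$ in the open convex set $\{\phi\in E:\min\phi>-1\}$, let
$F(\phi)$ be the value of $m^\infty$ for the potential $(1+\phi)W_1\in\mathcal W$. The
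function $F$ is concave, being a limit of infima of affine functions. It is also
continuous, since if the ratio of two potentials lies in $[\Lambda^{-1},\Lambda]$, then so
does the ratio of their energies.

Mazur's theorem \cite[Theorem 1.20]{Ph} states that a continuous convex function on an open
convex subset of a separable Banach space is G\^ateaux differentiable on a dense $G_\delta$
subset. So $F$ has points of differentiability $\phi$ arbitrarily close to $0$. Fix one,
and put $W=(1+\phi)W_1$. The potentials obtained in this way are dense in $\mathcal W$. We
will show that $W$, and all potentials near it, have barriers.

Let $(u_j)$ be optimal for $W$, and let $\psi\in E$. The integrals
$\int h\,\psi(u_j)W_1(u_j)\,dx$ are bounded by a multiple of $J(u_j)$. If $\Gamma$ is one of
their limit points, testing with $u_j$ gives $F(\phi+\theta\psi)\le F(\phi)+\theta\Gamma$
for small $\theta$ of either sign. Hence
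\begin{equation}\label{uniq}
\lim_{j\to\infty}\int_\R h\,\psi(u_j)W_1(u_j)\,dx=F'(\phi)\psi
\quad\text{for every optimal sequence}.
\end{equation}

The modification in Lemma \ref{cut} maps each $X^T$ into itself and saves at least
$c(\delta)\sqrt{h_0}$. Since $J(u_j)-m^{T_j}\to0$, for each $\delta\in(0,\delta_0]$ and all
large $j$ we have, for every $x_0$,
\begin{equation}\label{stick2}
|u_j(x_0)-a_\pm|\le\eps(\delta)\ \Longrightarrow\ |u_j(x)-a_\pm|<\delta
\quad\text{whenever }\pm(x-x_0)\ge0 .
\end{equation}

Finally, \eqref{star} gives
$(z-a_\pm)\cdot\nabla W\ge W_1\,\{1+\phi+(z-a_\pm)\cdot\nabla\phi\}$ near $a_\pm$. So there
is $\delta_1\in(0,\rho/2)$ such that
\begin{equation}\label{mono}
(z-a_\pm)\cdot\nabla W(z)\ge0\qquad\text{for }|z-a_\pm|\le2\delta_1 .
\end{equation}
We fix $0<r<\min\{\eps(\delta_0),\eps(\delta_1)\}$.

\emph{Step 3: $W$ has barriers with this $r$.} Suppose not. Property \eqref{B} persists when
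$\eta$ decreases and $T$ increases. Hence there is one well $a$ with the following
property: for every $j\in\mathbb N$ and all sufficiently large $t$, some $u\in X^j$
satisfies $|u(t)-a|=r$ and $J(u)<m^\infty+1/j$. We treat $a=a_-$ and take this point as the
origin of $\R^n$. If $a=a_+$, one only reverses the direction of $x$ in the analysis of the
limit $U$ below.

Let $s_j\to+\infty$ be any sequence such that $h(\cdot+s_j)$ converges locally uniformly,
and call the limit $g$. We will show that $g(0)$ does not depend on the sequence. By the
Arzel\`a--Ascoli theorem, $h$ then has a limit at $+\infty$, which is a contradiction.

\emph{The limit orbit.} After passing to a subsequence of $(s_j)$, we find an optimal
sequence with $|u_j(s_j)|=r$, and we may assume that $U_j=u_j(\cdot+s_j)$ converges to some
$U$. For $\zeta\in C_c^\infty(\R,\R^n)$, the function $u_j+\zeta(\cdot-s_j)$ lies in
$X^{T_j'}$ for some $T_j'\to\infty$. Its energy is thus at least $J(u_j)-o(1)$, and in the
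limit
\[
\int_\R\Big\{U'\cdot\zeta'+\frac12|\zeta'|^2+g\,\big(W(U+\zeta)-W(U)\big)\Big\}dx\ge0 .
\]
Therefore $U\in C^2$ and $U''=g\nabla W(U)$. Moreover, $|U(0)|=r$, the function $W(U)$ is
integrable by Fatou's lemma, and $|U|\le\delta_1$ on $(-\infty,0]$ by \eqref{stick2}.

By \eqref{mono}, $q=|U|^2$ satisfies $q''=2|U'|^2+2g\,U\cdot\nabla W(U)\ge0$ wherever
$|U|\le2\delta_1$. On $(-\infty,0]$ it is thus convex and bounded, hence nondecreasing. Its
limit at $-\infty$ is $0$ because $W(U)$ is integrable. By convexity, $q'>0$ at every point
of $(-\infty,0]$ where $q>0$. Also by convexity, $q$ goes on increasing until $|U|$ reaches
$2\delta_1$ at some finite time $y_1>0$.

Consequently, there is $x_*\in[-\infty,0)$ such that $U$ vanishes for $x\le x_*$ and $|U|$
is a diffeomorphism of $(x_*,0]$ onto $(0,r]$. We denote its inverse by $\xi$. Note that
$U'(x)\to0$ as $x\downarrow x_*$. This is clear if $x_*$ is finite; otherwise it follows
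from $U\to0$ and $U''\to0$.

\emph{Its measure does not depend on the sequence.} Define a Radon measure $\nu$ on
$D=B_r(0)\setminus\{0\}$ by
\[
\int_Df\,d\nu=\int_{x_*}^0g(x)f(U(x))\,dx,\qquad f\in C_c(D).
\]
Given such an $f$, extended by zero, take $\delta\in(0,r)$ with $f=0$ on $B_\delta(0)$, and
take $y_0<0$ with $|U(y_0)|<\eps(\delta)$. For large $j$, \eqref{stick2} gives
$|U_j|<\delta$ on $(-\infty,y_0]$. Since $|U_j(y_1)|\ge\delta_1$, it also gives
$|U_j|>\eps(\delta_1)>r$ on $[y_1,\infty)$. Hence
\[
\int_\R h\,f(u_j)\,dx=\int_{y_0}^{y_1}h(x+s_j)f(U_j)\,dx\ \longrightarrow\ \int_Df\,d\nu .
\]
Comparing with \eqref{uniq}, we get $\int_D\psi W_1\,d\nu=F'(\phi)\psi$ for all
$\psi\in C_c^\infty(D)$. As $W_1>0$ on $D$, the measure $\nu$ is the same for all choices
of $(s_j)$ and $(u_j)$.

\emph{The measure determines $g(0)$.} Let $0<\lambda<r$. Since $g>0$, the position
$U(\xi(\lambda))$ is the only point of norm $\lambda$ in the support of $\nu$. Integrating
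the equation, we obtain the velocity:
\[
U'(\xi(\lambda))=\lim_{\kappa\downarrow0}\int_{\{\kappa<|z|<\lambda\}}\nabla W\,d\nu .
\]
Position and velocity determine $\xi$, through
\[
\xi'(\lambda)=\frac{\lambda}{U(\xi(\lambda))\cdot U'(\xi(\lambda))},\qquad\xi(r)=0 .
\]
So the number
\[
g(0)=\lim_{\lambda\uparrow r}\frac{\nu(\{\lambda<|z|<r\})}{|\xi(\lambda)|}
\]
is determined by $\nu$. This completes Step 3.

\emph{Step 4: nearby potentials have barriers.} Let $r,\eta,T$ be as in \eqref{B} for $W$.
In this step a subscript indicates the potential. Choose $\Lambda>1$ and then
$\kappa\in(0,r)$ such that
\[
\Lambda^{-1}(m^\infty_W+\eta)\ge\Lambda m^\infty_W+\frac\eta2,\qquad
\Big(\frac r{r-\kappa}\Big)^2\le\Lambda .
\]
Let $\Phi:\R^n\to\R^n$ be the identity outside the balls $B_r(a_\pm)$, and inside them set
\[
\Phi(a_\pm+\lambda e)=a_\pm+\frac{r(\lambda-\kappa)_+}{r-\kappa}\,e,
\qquad|e|=1,\quad0\le\lambda\le r .
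\]
This map is $\sqrt\Lambda$-Lipschitz, and $W\circ\Phi\le W$ by \eqref{mono}. If
$V\in\mathcal W$ is uniformly close enough to $W$, then
\[
V\circ\Phi\le\Lambda W\qquad\text{and}\qquad W\circ\Phi\le\Lambda V .
\]
Indeed, the left sides vanish on $B_\kappa(a_\pm)$; outside $N$ we have $V=W$ and $\Phi$ is
the identity; and on the rest of $N$ the function $W$ has a positive lower bound. It
follows that
\[
J_V(\Phi\circ u)\le\Lambda J_W(u),\qquad J_W(\Phi\circ u)\le\Lambda J_V(u).
\]
Composition with $\Phi$ preserves the classes $X^{T'}$, $T'\in\R$, and the conditions
$|u(t)-a_\pm|=r$. Thus $m_V^\infty\le\Lambda m_W^\infty$. Moreover, if $t$ is a barrier time
of $W$ for $a$, then every $u\in X^T$ with $|u(t)-a|=r$ satisfies
\[
J_V(u)\ge\Lambda^{-1}(m_W^\infty+\eta)\ge m_V^\infty+\frac\eta2 .
\]
By the last assertion of Lemma \ref{cut}, the radius $r$ remains admissible for $V$. So $V$
has barriers, and the theorem follows from Step 1.
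\end{proof}

\begin{rem}
If $W_0$ is convex near the wells, it satisfies \eqref{star}. We can then take $W_1=W_0$
and let $E$ consist of $C^p$ functions, for any finite $p\ge1$. This gives infinitely many
solutions for $(1+\phi)W_0$, with $\phi$ arbitrarily small in $C^p$.

Also, away from the wells the proof uses only that $W$ is nonnegative and $C^1$. After
decreasing $\delta_0$ and $\rho$, it therefore applies to any two isolated zeros of such a
potential, whatever its other zeros may be.
\end{rem}

\begin{rem}\label{remSharp}
Theorem \ref{thm2} can fail when $h$ has both limits. It is well known that if $h\in C^1$
is bounded and $h'>0$, no potential admits a solution. Indeed, $\frac12|u'|^2-hW(u)$ would
vanish at both ends, while its derivative is $-h'W(u)$.

For $h\equiv1$, take $n=2$, $a_\pm=(\pm3,0)$, and any double-well potential with
\[
W(z)=e^{2z_2}\qquad\text{for }|z_1|\le2 .
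\]
A solution would satisfy $|u'|^2=2W(u)$, and it would cross this strip from left to right
during some interval. On that interval $u_1''=0$, so $u_1'$ is a constant $c>0$, while
$u_2''=2W(u)=|u'|^2$. Hence $\theta=\arctan(u_2'/c)$ satisfies $\theta'=c=u_1'$. Thus
$\theta$ increases by $4>\pi$, which is impossible.

If $W_0$ is such a potential and $\rho<1$, then no member of $\mathcal W(W_0,\rho)$ admits
a solution for $h\equiv1$. Yet an open dense set of them does for $h=1+\kappa\cos x$,
however small $\kappa>0$ is. The example also shows that the strict inequality in Theorem
\ref{thm1}(a) cannot be relaxed, since here $m=d(a_-,a_+)\le d_\infty$.

We do not know whether exceptional potentials actually occur in Theorem \ref{thm2} when $h$
is periodic and nonconstant.
\end{rem}

\section{Further inhomogeneous problems}\label{sec3}

For some coefficients, barriers can be exhibited directly for every $W$. Let
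$r=\eps(\delta_0)$, and let $w>0$ be the minimum of $W$ over the two annuli
$r/2\le|z-a_\pm|\le3r/2$. By \eqref{Hol},
\begin{equation}\label{stay}
J(u)\le M,\quad|u(t)-a_\pm|=r\quad\Longrightarrow\quad
W(u)\ge w\ \text{ on }\Big[t,\,t+\frac{r^2}{8M}\Big].
\end{equation}

\subsection{The slowly oscillating inhomogeneity}

\begin{thm}
Let $h$ be bounded and uniformly continuous, with $h_0>0$ and with no limit at $+\infty$.
Suppose that, for some $s_j\to+\infty$, the translates $h(\cdot+s_j)$ converge locally
uniformly to the constant $b=\liminf_{x\to+\infty}h(x)$. Then \eqref{P} has infinitely many
solutions for every double-well potential.
\end{thm}

\begin{proof}
Testing with $v(\cdot-s_j)$, $v\in X_0$, and using \eqref{Jac}, we get
$m^\infty\le\sqrt b\,d(a_-,a_+)$. Put $M=m^\infty+1$. By uniform continuity, there are
$\gamma>0$, $\ell\in(0,r^2/(8M)]$ and arbitrarily large $t$ such that $h\ge b+\gamma$ on
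$[t,t+\ell]$. Let $b_T=\inf_{x\ge T}h(x)\le b$. If $t>T$ is such a time, and $u\in X^T$
satisfies $J(u)\le M$ and $|u(t)-a_\pm|=r$, then Young's inequality and \eqref{stay} give
\[
J(u)\ge\sqrt{b_T}\,d(a_-,a_+)+\int_T^\infty(h-b_T)W(u)\,dx
\ge\sqrt{b_T}\,d(a_-,a_+)+\gamma w\ell .
\]
Since $b_T\to b$, property \eqref{B} holds for large $T$ with
$\eta=\min\{1,\gamma w\ell/2\}$. Step 1 in the proof of Theorem \ref{thm2} now applies.
\end{proof}

\begin{rem}
The assumption on the translates holds if $h'\to0$ at $+\infty$, as for
$h(x)=2+\sin\log(1+x^2)$. Coefficients of this kind were used in \cite{AM} to construct
homoclinics for superquadratic potentials.
\end{rem}

\subsection{The unbounded inhomogeneity}

\begin{thm}
If $\limsup_{t\to\pm\infty}\int_t^{t+1}h=\infty$ at both ends, then \eqref{P} has a solution
for every double-well potential.
\end{thm}

\begin{proof}
Put $M=m+1$ and $\ell=r^2/(8M)$. By \eqref{stay},
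\[
P_\pm(t)\ge\min\Big\{m+1,\ w\int_t^{t+\ell}h\Big\}.
\]
A unit interval is covered by a fixed number of intervals of length $\ell$, so the last
integral is unbounded at both ends. Hence \eqref{crit2} holds.
\end{proof}

\begin{rem}
This contains \cite[Theorem 3.2]{S}, where $h$ tends to infinity at both ends.
\end{rem}

\end{document}
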